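# Late-Time Universality of Dynamical Black Hole Emission

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black hole emission is studied analytically in the four-dimensional effective field theory generated by the trace anomaly. A numerical study of a collapsing null shell led Lowe and Thorlacius to propose that their Unruh-like solution is an attractor. We prove this and extend it to Kerr black holes of any subextremal spin. With back-reaction neglected, every solution that is regular at the future horizon and at null infinity relaxes to the same stationary stress tensor. No symmetry or smallness of the initial data is assumed. The final radiation is isotropic, carries no angular momentum, and has a luminosity $L$ proportional to the square of the surface gravity. It is approached in retarded time as $L(1+4M/u)$, whatever the spin, the anomaly coefficients or the history of the collapse.

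## I. Introduction

A central feature of Hawking's result [1] is that the late-time radiation depends only on the final black hole. Any effective description of evaporation should reproduce this loss of memory. In two-dimensional dilaton gravity [2] it can be checked directly, because the anomaly-induced stress tensor is known in closed form.

The four-dimensional counterpart is Riegert's action [3], whose local form contains an auxiliary scalar obeying a fourth-order equation. Its stationary solutions on a Schwarzschild background were studied in [4–7], and an Unruh-like solution was singled out in [6]. Lowe and Thorlacius [8] then evolved the scalar numerically outside a spherical null shock, for one choice of couplings, up to retarded time $u\approx80M$. The field developed a slope of $0.083$, close to the stationary value $0.080$. They proposed that every smooth collapse leads to the same final state, and asked whether evolution always removes scalar hair. Their later work [9,10] includes back-reaction, again numerically and in spherical symmetry. To our knowledge, the attractor property has not been proved, the rate of approach is unknown, and rotation has not been treated.

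We address these three questions here. As in [8], the background is fixed. We assume that at late times its exterior is a Kerr black hole of mass $M$ and surface gravity $\kappa>0$. For uncharged spherical collapse this holds as soon as the matter has crossed the horizon. Our main results are:

- **Attractor theorem.** Every solution that is regular at the horizon and at $\mathscr I^+$ has the same late-time form, up to an additive constant that drops out of the stress tensor. This includes the shock solution of [8], even with its initial surface moved to $\mathscr I^-$.
- **Emission from rotating black holes.** In terms of the anomaly coefficients $a$ and $b$, the final luminosity is
$$L=\frac{2(a+b)^2}{\pi b}\,\kappa^2 .\tag{1}$$
The flux is isotropic and the rate of angular momentum loss is exactly zero.
- **Universal approach to the plateau.** For every $\epsilon>0$, the luminosity at $\mathscr I^+$ is
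$$L(u)=L\left(1+\frac{4M}{u}\right)+O(u^{-2+\epsilon}).\tag{2}$$

The proof uses the resolvent estimates of Hintz and Vasy for the ordinary wave equation [11,12]. Two further ingredients have precedents. First, $\nabla^2\phi$ obeys the equation of a scalar coupled to the Gauss–Bonnet density. Prabhu and Stein showed that the charge of such a scalar is proportional to $\kappa$ [13], and its dynamical formation was studied in [14]. Second, $1/u$ tails of ordinary waves are known to be governed by a Newman–Penrose constant [15,16], and we borrow the use of time integrals from [16]. The new steps are to show that the fourth-order problem fixes this constant, and to control $\phi$ itself, whose source $\nabla^2\phi$ does not decay.

## II. Relaxation in a two-dimensional model

It is useful to recall how memory is lost in the CGHS model [2]. In the notation of [8], the auxiliary field outside the infalling matter satisfies
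$$\partial_+\partial_-Z=\frac{Me^{\sigma^--\sigma^+}}{(1+Me^{\sigma^--\sigma^+})^2}.$$
Integrating outward from an ingoing ray $\sigma^+=\sigma_0^+$, with arbitrary data on that ray, gives
$$\partial_-Z\big|_{\mathscr I^+}=1-\frac1{1+Me^{\sigma^--\sigma_0^+}}+\partial_-Z\big|_{\sigma_0^+}.$$
Data that are smooth across the horizon are smooth functions of $e^{-\sigma^-}$, so the last term decays exponentially. The slope of $Z$ therefore tends to one. The flux, which is proportional to $(\partial_-Z)^2+2\partial_-^2Z$, tends to its Hawking value.

In four dimensions the final flux is again set by the slope of the auxiliary field on $\mathscr I^+$. However, waves now scatter off the curvature, and the relaxation is much slower.

## III. Basic setup in four-dimensional spacetime

We use the conventions of [6,8]. The part of the action that contains the auxiliary scalar is
$$S_\phi=\int d^4x\sqrt{-g}\left[-\frac b2\,\phi\Delta_4\phi+\frac{\phi}{8\pi}\Big(aC^2+b\big(E-\tfrac23\nabla^2R\big)\Big)\right],\tag{3}$$
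where $C^2$ is the square of the Weyl tensor, $E$ is the Euler density and
$$\Delta_4=\nabla^2\nabla^2+2R^{ab}\nabla_a\nabla_b-\tfrac23R\nabla^2+\tfrac13\nabla^aR\,\nabla_a .$$
We allow any $a$ and any $b\neq0$. Where the metric is Ricci flat, the field equation reads
$$\nabla^2\phi=\chi,\qquad\nabla^2\chi=kK,\qquad k=\frac{a+b}{8\pi b},\qquad K=R_{abcd}R^{abcd}.\tag{4}$$
The stress tensor of [6,17] then takes the form
$$\begin{aligned}T_{ab}={}&b\left[2\chi\phi_{ab}-2\chi_{(a}\phi_{b)}-2\phi_{ac}\phi^c{}_b+\tfrac13Y_{ab}-2R_{acbd}\phi^c\phi^d\right]_{\rm TF}\\&-\frac{a+b}{\pi}R_{acbd}\phi^{cd}-\frac b{6\pi}\left(\chi_{ab}-g_{ab}\nabla^2\chi\right).\end{aligned}\tag{5}$$
Here $Y=(\nabla\phi)^2$, indices on scalars denote covariant derivatives, and TF is the trace-free part. This tensor is conserved when (4) holds, and it involves only derivatives of $\phi$.

### A. Coordinates and scaling behavior

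Let $j=J/M$ be the Kerr spin parameter, with $|j|<M$, and set
$$\rho^2=r^2+j^2\cos^2\theta,\qquad\Delta=r^2-2Mr+j^2=(r-r_+)(r-r_-),\qquad\kappa=\frac{r_+-r_-}{2(r_+^2+j^2)}.$$
In outgoing Kerr coordinates,
$$\rho^2\nabla^2=\partial_r\Delta\partial_r-2\big[(r^2+j^2)\partial_u+j\partial_\varphi\big]\partial_r-2r\partial_u+j^2\sin^2\theta\,\partial_u^2+2j\partial_u\partial_\varphi+\nabla_S^2,\tag{6}$$
where $\nabla_S^2$ is the Laplacian on the unit sphere.

We shift $u$ and $\varphi$ by functions of $r$ to obtain coordinates $(\tau,r,\omega)$, with $\omega\in S^2$, that are regular on the future horizon. The surfaces of constant $\tau$ are chosen spacelike. At large $r$ we take $\tau=u-M^2/r$ and leave $\varphi$ unchanged, so that $\tau=u$ on $\mathscr I^+$. The origin of time is chosen so that the region $\tau\ge1$, $r\ge r_+$ is Kerr. A dot denotes $\partial_\tau$, and $x=1/r$.

Let $D$ stand for any of $\partial_\tau$, $r\partial_r$ and the rotation generators $\Omega_i$. We call an operator *tame* if it is a polynomial in the $D$'s with time-independent coefficients that are smooth in $(x,\omega)$ for $0\le x\le1/r_+$. Equation (6) becomes
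$$\rho^2\nabla^2=-2r^2\partial_\tau\partial_r-2r\partial_\tau+\partial_rr^2\partial_r+Q+x\mathcal E,\tag{7}$$
$$Q=\nabla_S^2+Q_1\partial_\tau,\qquad Q_1=2j\partial_\varphi+(j^2\sin^2\theta-2M^2)\partial_\tau,$$
where $\mathcal E$ is tame and annihilates constants. It is convenient to define
$$Py\equiv r\rho^2\nabla^2(y/r)=2\partial_x\dot y+By,\qquad By=r^2\partial_r^2y+Qy+\mathcal E(xy).\tag{8}$$
The operator $B$ is tame, and $P$ commutes with $\partial_\tau$.

To keep track of scaling, let $\Gamma$ stand for any of $\tau\partial_\tau$, $r\partial_r$ and $\Omega_i$. We write $y=\tilde O(w)$ if $y$ is smooth for $\tau\ge1$, $r\ge r_+$, and
$$|\Gamma^ny|\le C_{n,\epsilon}\,(r\tau)^\epsilon\,w\qquad\text{for all }n\ge0,\ \epsilon>0 .$$
Tame operators preserve such bounds, and each time derivative improves them by a factor $1/\tau$. The weight
$$\mu=\frac r{r+\tau}$$
is comparable to $\min(1,r/\tau)$ and obeys $\mu\le(r/\tau)^s$ for $0\le s\le1$. Using this inequality for small $s$ and for $s=1$, we find
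$$y=\tilde O(\mu/\tau)\quad\Longrightarrow\quad\int_\tau^\infty y\,d\tau'=\tilde O(\mu).\tag{9}$$

### B. Regular solutions

We call a solution of (4) *regular* if it is smooth up to the future horizon and, on each bounded interval of $\tau$,
$$\phi=\phi_0(\tau,\omega)+\frac{\phi_1(\tau,\omega)}r+\tilde O(r^{-2}),\tag{10}$$
with smooth coefficients. Nothing is assumed about the limit $\tau\to\infty$. Inserting (10) into (7) gives, on bounded intervals,
$$X\equiv r\chi=-2\dot\phi_0+x\,Q\phi_0+\tilde O(x^2).\tag{11}$$
The coefficient $\phi_1$ has cancelled at order $x$. This cancellation is responsible for the universality of (2).

**General collapse.** Regularity is a consequence of conformal covariance. Under $\hat g=x^2g$ we have $\Delta_4=x^4\hat\Delta_4$ and $C^2=x^4\hat C^2$, so in vacuum the field equation extends smoothly across $\mathscr I^+$. On any smooth metric it is equivalent to a system of linear wave equations for $(\phi,\hat\nabla_a\phi,\hat\nabla^2\phi)$, coupled through at most first derivatives. Such systems preserve smoothness on globally hyperbolic spacetimes [18]. Arbitrary data at $\tau=1$ that are smooth in $(x,\omega)$ therefore give a regular solution.

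The same argument applies to any collapse geometry that is vacuum near $\mathscr I^+$, ends in the Kerr region above, and has a smooth globally hyperbolic conformal extension containing the horizon and $\mathscr I^+$. All smooth Cauchy data on the extension give regular solutions. So does the retarded solution, with the source switched on smoothly at an early time.

**The null shock.** The data of [8] are $\phi=\partial_v\phi=0$ on the shock $v=0$, and $\phi=\partial_u\phi=0$ at $u=u_{\min}$. We check regularity directly, allowing $u_{\min}=-\infty$. Put $F=1-2M/r$ and $V=2MF/r^3$, and let $r_0(u)$ be the radius of the shock. For a spherically symmetric function $w$,
$$rF\nabla^2w=-(4\partial_u\partial_v+V)(rw).$$
We need to solve integral equations of the form
$$y=y_*-\mathcal I[Vy],\qquad\mathcal I[g]=\frac14\int_{u_{\min}}^udu'\int_0^vdv'\,g,\tag{12}$$
for $u$ below any fixed finite value.

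Since $\frac14\int_0^\infty V\,dv=M/2r_0^2$ is integrable in $u$, iteration of (12) converges, and $y_*=O(r_0^{-p})$ implies $y=O(r_0^{-p})$ for $p\geq0$. The same holds after repeated application of $v\partial_v$, because $v\partial_v\mathcal I=\mathcal I(1+v\partial_v)$ and $v/r$ is bounded. Bounds on $u$ derivatives follow by differentiating (12).

The field $X$ solves (12) with $y_*=-\mathcal I[48kM^2F/r^5]=O(r_0^{-3})$. Differentiating in $v$ gives $\partial_vX=O(r^{-3}r_0^{-2}+r^{-4})$, and hence
$$X=X_0(u)+O(r^{-2}r_0^{-2}+r^{-3}).$$
Define $\phi_0=-\frac12\int_{u_{\min}}^uX_0\,du'$, for which $\nabla^2\phi_0=X_0/r$ exactly. Then $\phi=\phi_0+y/r$, where $y$ solves (12) with
$$y_*=-r_0\phi_0-\mathcal I[F(X-X_0)]=O(r_0^{-1}).$$
Differentiating in $v$ now gives $\partial_vy=O(r^{-2})$, which proves (10).

Both $\phi$ and $X$ vanish on the initial surfaces, so $\partial_u\partial_v(r\phi)=0$ there and the required derivative conditions hold. Smoothness at the horizon follows because the characteristic problem is nonsingular in Kruskal coordinates. The shock solution is thus regular.

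For $u_{\min}=-\infty$, the first iterate of (12) also gives the onset of the emission:
$$\dot\phi_0=\frac{2kM^2}{r_0^3}+O(r_0^{-4})\simeq\frac{16kM^2}{|u|^3}\qquad(u\to-\infty).$$

### C. Decay estimates

We quote the following result from Secs. 2 and 4 of [11], which rely on [12] at low frequency. Let $|j|<M$ and $0<s<1$, and replace $\partial_\tau$ by $-i\sigma$ in $P$. For $\operatorname{Im}\sigma\ge0$, the resulting operator is invertible on functions $y$ for which $r^{-s}y$ and all its $r\partial_r$ and $\Omega_i$ derivatives lie in $L^2(dr\,d\omega/r)$. The inverse is bounded uniformly as $\sigma\to0$ and grows at most polynomially at high frequency.

By Plancherel's theorem, for each $n$ there is then an $n'$ such that retarded solutions satisfy
$$\|y\|_{n,s}\le C\,\|Py\|_{n',s},\qquad\|y\|_{n,s}^2=\sum_{m\le n}\int\big|r^{-s}D^my\big|^2\,d\tau\,\frac{dr}r\,d\omega .\tag{13}$$
The estimate is unaffected by shifting $\tau$ or $\varphi$ by smooth functions of $x$. We draw three consequences by standard methods.

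**Lemma 1.** *Suppose $Py=\tilde O(\mu/\tau)$, and that $y$ and $\partial_xy$ are $\tilde O(1)$ for $1\le\tau\le2$. Then*
$$y=\tilde O(\mu/\tau),\qquad\partial_xy=\tilde O(\mu),\qquad y|_{\mathscr I^+}=\tilde O(1/\tau).$$

*Proof.* Let $\zeta(\tau)$ be a smooth step that vanishes for $\tau\le1$ and equals one for $\tau\ge2$. Replacing $y$ by $\zeta y$ preserves the hypotheses, so we may assume that $y$ is retarded.

We first turn (13) into a pointwise estimate. Let $w$ vanish for $\tau\le1$, and take $0<s'<s<1$ and $\tau_0\ge1$. We claim that
$$|\Gamma^nPw|\le C_nA\,r^{s'}\ \ (\tau\le8\tau_0)\quad\Longrightarrow\quad|\Gamma^nw|\le C_n'A\,r^s\ \ (2\tau_0\le\tau\le4\tau_0),\tag{14}$$
where each side is understood for all $n$, and the constants are independent of $A$ and $\tau_0$.

By causality, we may cut off the source smoothly between $4\tau_0$ and $8\tau_0$. Its norms, and those of its $\tau\partial_\tau$ derivatives, are then $O(A\tau_0^{1/2})$. Equation (8) gives
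$$P\,\tau\partial_\tau=(\tau\partial_\tau+1)P+[B,\tau]\partial_\tau-B .$$
The last two terms are tame, and so is the commutator of $\tau\partial_\tau$ with any tame operator. Induction in $m$, using (13), yields $\|(\tau\partial_\tau)^mw\|_{n,s}=O(A\tau_0^{1/2})$. The Sobolev inequality in the variables $(\log\tau,\log r,\omega)$ now gives (14), since the change from $d\tau$ to $d\log\tau$ removes the factor $\tau_0^{1/2}$.

Next apply (14), with $s$ small, to $w=\int_1^\tau y\,d\tau'$. Since $Pw=\tilde O(1)$, we obtain $w=\tilde O(1)$ and $y=\dot w=\tilde O(1/\tau)$. It follows that
$$2\partial_xy=Pw-Bw=\tilde O(1),\qquad\partial_xy=-r^2\partial_ry=\tilde O(r/\tau),$$
and therefore $\partial_xy=\tilde O(\mu)$. Integrating from $x=1/(r_+\tau)$ to $x=0$ gives the bound on $\mathscr I^+$.

Finally take $w=\zeta(\tau/\tau_0)\,y$. The bounds just obtained show that $Pw=\tilde O(\mu/\tau)$ uniformly in $\tau_0$, with support in $\tau\ge\tau_0$. We bound $\mu$ by a power of $r/\tau_0$ just below one and apply (14) with $s$ close to one. This gives $y=\tilde O(r/\tau^2)$. Together with $y=\tilde O(1/\tau)$, it proves the lemma. ∎

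**Lemma 2.** *If $y(r,\omega)=\tilde O(1)$ and $(r^2\partial_r^2+\nabla_S^2)y=\tilde O(1/r)$, then $y=\mathrm{const}+\tilde O(1/r)$. If $y$ contains only harmonics with $l\ge2$ and the source is $\tilde O(r^{-2})$, then $y=\tilde O(r^{-2})$.*

*Proof.* For $l=0$, integrate twice from infinity. For $l\ge1$, put $z=\log r$, so that the operator is $(\partial_z-l-1)(\partial_z+l)$. The growing solution $r^{l+1}$ is excluded, the other solution is $r^{-l}$, and the Green function is bounded by $e^{-l|z-z'|}$. This gives the stated bounds in $L^2(S^2)$. Since $r\partial_r$ and $\Omega_i$ commute with the operator, the bounds hold pointwise with all derivatives. The argument also allows smooth dependence on a parameter. ∎

**Lemma 3.** *For each time-independent $G=\tilde O(1)$, there is exactly one time-independent $y=\tilde O(1)$ with $Py=G$.*

*Proof.* The retarded solution with source $\dot\zeta(\tau-2)\,G$ is $\tilde O(\mu/\tau)$ by Lemma 1. By (9), its integral over all time is the required $y$. For uniqueness, suppose $Py=0$. Then (8) and Lemma 2 give $\partial_xy=\tilde O(1)$. By Lemma 1, $y$ decays in time, so it vanishes. ∎

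## IV. Analytic Late-Time Solution

**Theorem.** *Let $|j|<M$ and $\alpha=4k\kappa$. Equation (4) has a unique solution of the form*
$$\phi_U=\alpha(\tau-2M\log2r)+h(r,\theta),\qquad h=\tilde O(1/r).\tag{15}$$
*Its stress tensor $T^U_{ab}$ is stationary and smooth on the future horizon. It carries the luminosity (1), and no angular momentum, through every sphere of constant $r$.*

*For every regular solution there is a constant $\beta$ such that*
$$\phi=\phi_U+2M\alpha\log\big[\tau(\tau+2r)\big]+\beta+\tilde O(1/\tau),\tag{16}$$
*and on $\mathscr I^+$*
$$\phi_0=\alpha(u+2M\log u)+\beta+\tilde O(1/u),\qquad\dot\phi_1=M\alpha+\tilde O(1/u).\tag{17}$$
*In particular, $T_{ab}-T^U_{ab}=O(\tau^{-1+\epsilon})$ on any bounded range of $r$, including the horizon.*

### A. The stationary solution

Lemma 3 provides a time-independent $X_U=r\chi_U=\tilde O(1)$ with $\nabla^2\chi_U=kK$. By uniqueness, it is axisymmetric and even under $\theta\to\pi-\theta$. On stationary axisymmetric functions, (6) reduces to $\partial_r\Delta\partial_r+\nabla_S^2$, so the spherical harmonics decouple.

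Let a bar denote the average over the sphere. With $z=r-ij\cos\theta$ we have $K=48M^2\operatorname{Re}z^{-6}$, and
$$\int_r^\infty\overline{\rho^2K}\,dr'=48M^2\,\overline{\left(\frac r{2z^4}-\frac1{6z^3}\right)}=\frac{16M^2r(r^2-j^2)}{(r^2+j^2)^3}.$$
At $r=r_+$ this equals $8\kappa$, in agreement with [13]. Smoothness at the horizon therefore gives $\Delta\,\partial_r\bar\chi_U=2\alpha+O(r^{-3})$.

The rest of $X_U$ contains only $l\ge2$. A first application of Lemma 2 shows that it is $\tilde O(1/r)$, and a second that it is $\tilde O(r^{-2})$. Hence
$$X_U=-2\alpha-2M\alpha\,x+\tilde O(x^2).\tag{18}$$

By (7),
$$\rho^2\nabla^2\big[\alpha(\tau-2M\log2r)\big]=-2\alpha r-2M\alpha+\tilde O(1/r).$$
This is time independent and agrees with $\rho^2\chi_U$ up to $\tilde O(1/r)$. The function $h$ must therefore solve $P(rh)=G$ for a given $G=\tilde O(1)$, and Lemma 3 supplies it. Uniqueness follows from the same lemma, applied first to $r\nabla^2\phi_U$ and then to $rh$.

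For $j=0$ one can integrate explicitly:
$$\phi_U=\frac kMv-k\int^r\left[\frac2M+\frac6{r'}+\frac{8M\log(r'/2M)}{3r'(r'-2M)}\right]dr' .$$
This is the Unruh-like solution of [6,8].

We now evaluate the fluxes. Since $T^U_{ab}$ is conserved and stationary, they are independent of $r$ and can be computed at infinity. In Boyer–Lindquist coordinates, $\phi_U=\alpha(t-r)+\tilde O(1)$ at large $r$, with a remainder depending only on $r$ and $\theta$. To leading order we may thus put $\phi=\alpha u$ in flat space. Then $Y=0$, $\chi=-2\alpha/r$ and $\phi_{ab}=-\alpha\Pi_{ab}/r$, where $\Pi_{ab}$ projects onto the spheres. Equation (5) gives, in asymptotically Cartesian components,
$$T^U_{ab}=\frac{2b\alpha^2}{r^2}\nabla_au\nabla_bu+\tilde O(r^{-3}).\tag{19}$$
The flux is isotropic, and $L=8\pi b\alpha^2$ is the value (1).

For the angular momentum, first evaluate (5) on $\phi_U$ with $g_{t\varphi}$ set to zero. The metric and the field are then invariant under $\varphi\to-\varphi$, so $T^r{}_\varphi$ vanishes. Restoring $g_{t\varphi}$ changes the Cartesian metric components by $O(r^{-2})$, with one more power of $1/r$ for each derivative. Each term in (5) has four derivatives and at most two factors of $\phi_U$, whose gradient is $O(1)$. The stress tensor therefore changes by $O(r^{-4})$. The angular momentum flux through a sphere is thus $O(1/r)$. As it is independent of $r$, it is zero.

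### B. Approach to the stationary solution

Let $\phi$ be regular and set $\psi=X-X_U$, so that $P\psi=0$. By (11) and (18), on bounded time intervals,
$$\psi=2(\alpha-\dot\phi_0)+(Q\phi_0+2M\alpha)\,x+\tilde O(x^2).\tag{20}$$
Lemma 1 applies and gives $\psi=\tilde O(\mu/\tau)$. By (9), we may define
$$\Psi=-\int_\tau^\infty\psi\,d\tau'=\tilde O(\mu),\qquad\dot\Psi=\psi,\qquad P\Psi=0 .$$

**The field on $\mathscr I^+$.** On a bounded time interval, the equation $P\Psi=0$ and (20) give
$$(r^2\partial_r^2+\nabla_S^2)\Psi=-2\partial_x\psi-Q_1\psi-\mathcal E(x\Psi)=-2\nabla_S^2\phi_0-4M\alpha+\tilde O(x).$$
The terms involving $Q_1$ have cancelled. By Lemma 2, the combination $\Psi+2\phi_0-4M\alpha\log2r$ is a function of $\tau$ alone, up to $\tilde O(x)$. By (20), that function has derivative $2\alpha$. Hence there is a constant $\beta$ such that
$$\Psi=4M\alpha\log2r+2(\alpha\tau+\beta-\phi_0)+\tilde O(x).\tag{21}$$

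We remove the logarithm by defining
$$\Psi_1=\Psi-4M\alpha\Lambda,\qquad\Lambda=\log(1+2r/\tau).$$
By (21), $\Psi_1$ and $\partial_x\Psi_1$ are $\tilde O(1)$ for $1\le\tau\le2$. The operator $\partial_r(\partial_r-2\partial_\tau)$ annihilates $\Lambda$, so
$$P\Lambda=Q\Lambda+\mathcal E(\Lambda/r).$$
The first term is $\tilde O(\mu/\tau^2)$. Since $\mathcal E$ annihilates constants, the second is obtained by applying tame operators to
$$\partial_\tau\frac\Lambda r=-\frac2{\tau(\tau+2r)},\qquad r\partial_r\frac\Lambda r=\frac2{\tau+2r}-\frac\Lambda r .$$
Both expressions are $\tilde O(\mu/\tau)$. Lemma 1 now yields
$$\Psi_1=\tilde O(\mu/\tau),\qquad\partial_x\Psi_1=\tilde O(\mu),\qquad\Psi_1|_{\mathscr I^+}=\tilde O(1/\tau).\tag{22}$$
On the other hand, (21) shows that
$$\Psi_1|_{\mathscr I^+}=2(\alpha\tau+2M\alpha\log\tau+\beta-\phi_0).$$
This proves the first part of (17).

**The field at finite radius.** Put $\lambda=\log(\tau+2r)$ and define $\eta$ by
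$$\phi=\phi_U-\tfrac12\Psi+4M\alpha\lambda+\beta+\frac\eta r .\tag{23}$$
Equations (10), (15) and (21) show that $\eta=\tilde O(1)$ for $1\le\tau\le2$. Comparing (7) with (8) gives the identity
$$\rho^2\nabla^2=P-2r\partial_\tau+2r\partial_r+[x,\mathcal E].$$
Acting with $r\rho^2\nabla^2$ on the terms of (23), we therefore find
$$\begin{aligned}r\rho^2\nabla^2(\phi-\phi_U)&=\rho^2\psi,\\ \tfrac12r\rho^2\nabla^2\Psi&=-r^2\psi+r^2\partial_r\Psi+\tfrac12r[x,\mathcal E]\Psi,\\ r\rho^2\nabla^2\lambda&=r^2\partial_r\Lambda+(rQ+\mathcal E)\lambda .\end{aligned}$$
The terms that grow with $r$ cancel, leaving
$$P\eta=j^2\cos^2\theta\,\psi-\partial_x\Psi_1+\tfrac12r[x,\mathcal E]\Psi-4M\alpha(rQ+\mathcal E)\lambda=\tilde O(\mu).\tag{24}$$
The last step uses (22), the tameness of $r[x,\mathcal E]$, and the fact that $D\lambda$ and $r\ddot\lambda$ are $\tilde O(\mu)$.

It follows that $P\dot\eta=\tilde O(\mu/\tau)$. For $1\le\tau\le2$ we also have $2\partial_x\dot\eta=P\eta-B\eta=\tilde O(1)$. A third application of Lemma 1 gives
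$$\dot\eta=\tilde O(\mu/\tau),\qquad\dot\eta|_{\mathscr I^+}=\tilde O(1/\tau).$$
By (9), $\eta=\eta_\infty+\tilde O(\mu)$ for some time-independent $\eta_\infty=\tilde O(1)$. Letting $\tau\to\infty$ at fixed $r$ in (24) gives $P\eta_\infty=0$, so $\eta_\infty=0$ by Lemma 3.

Equation (23) is now (16), with remainder
$$-\tfrac12\Psi_1+\eta/r=\tilde O(\mu/\tau+\mu/r)=\tilde O(1/\tau).$$
The coefficient of $x$ in the time derivative of (23) is
$$\dot\phi_1=M\alpha-\tfrac12Q\phi_0+\dot\eta|_{\mathscr I^+}=M\alpha+\tilde O(1/\tau),$$
which completes (17). Finally, all derivatives of $\phi-\phi_U$ are $O(\tau^{-1+\epsilon})$ at bounded $r$. The statement about $T_{ab}$ then follows from (5). ∎

### C. The outgoing flux

It remains to derive (2). Let $n^a=\nabla^ar$ and $\xi=\partial_\tau$, so that the outward energy flux is $-T^r{}_\tau=-n^a\xi^bT_{ab}$. We expand at large $r$ and fixed $\tau$. The trace terms in (5) drop out because $n\cdot\xi=0$, and the curvature terms are $O(r^{-3})$.

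The vector $n$ equals $-\partial_\tau+\partial_r$ up to $x^2$ times a tame operator, and $\nabla_a\xi_b=O(r^{-2})$. For any scalar $A$ we have $n^a\xi^bA_{ab}=n(\dot A)-A^bn^a\nabla_a\xi_b$. Thus
$$\begin{aligned}\phi^r&=-\dot\phi+\tilde O(r^{-2}),&\phi^r{}_\tau&=-\ddot\phi+\tilde O(r^{-2}),\\ \chi^r&=-\dot\chi+\frac{2\dot\phi_0}{r^2}+\tilde O(r^{-3}),&\chi^r{}_\tau&=-\ddot\chi+\frac{2\ddot\phi_0}{r^2}+\tilde O(r^{-3}),\\ Y&=\frac{2\dot\phi_0\phi_1+q(\phi_0)}{r^2}+\tilde O(r^{-3}),\quad&Y^r{}_\tau&=-\ddot Y+\tilde O(r^{-3}),\end{aligned}$$
where
$$q(A)=|\nabla_SA|^2+2j\dot A\,\partial_\varphi A+(j^2\sin^2\theta-2M^2)\dot A^2 .$$

The remaining term in (5) is
$$\phi^r{}_c\phi^c{}_\tau=\big(\nabla_c\,n(\phi)-\phi^a\nabla_a\nabla_cr\big)\big(\nabla^c\dot\phi-\phi_b\nabla^c\xi^b\big).$$
Up to $O(1/r)$, the gradients of $\phi$ and $\dot\phi$ are parallel to the outgoing principal null vector $\ell$, for which $r$ is an affine parameter. We have $\nabla_a\nabla_cr=O(1/r)$, $\ell^a\nabla_a\nabla_cr=O(r^{-2})$ and $\ell^a\ell^c\nabla_a\nabla_cr=0$. Using also the antisymmetry of $\nabla_a\xi_b$, we obtain
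$$\phi^r{}_c\phi^c{}_\tau=-(\nabla\dot\phi)^2+\tilde O(r^{-3})=-\frac{2\ddot\phi_0\dot\phi_1+q(\dot\phi_0)}{r^2}+\tilde O(r^{-3}).$$

Collecting terms with the help of (11) gives
$$-r^2T^r{}_\tau=\frac b{3\pi}\,r\,\partial_u^3\phi_0+\mathcal F(u,\omega)+\tilde O(1/r),\tag{25}$$
where
$$\begin{aligned}\frac{\mathcal F}b={}&2\dot\phi_0^2-4\dot\phi_0\ddot\phi_1+\tfrac13\partial_u^2\big[2\dot\phi_0\phi_1+q(\phi_0)\big]\\&+2\ddot\phi_0\,Q\phi_0-2\dot\phi_0\,Q\dot\phi_0-2q(\dot\phi_0)+\frac1{6\pi}(2-Q)\ddot\phi_0 .\end{aligned}\tag{26}$$
In spherical symmetry, and with $\phi_1$ defined at fixed $u$, the quadratic terms agree with Eq. (25) of [10].

The term in (25) proportional to $r$ is a total time derivative. It is associated with the scalar gravitational waves of [17], and in [10] it was shown to cancel against the response of the metric in the spherical energy balance. We accordingly define the luminosity by the finite part, $L(u)=\oint\mathcal F\,d\omega$.

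By (17), every term in (26) except the first is $\tilde O(u^{-2})$. Therefore
$$\mathcal F=2b\alpha^2\left(1+\frac{4M}u\right)+\tilde O(u^{-2}),\tag{27}$$
uniformly in angle, which proves (2). The luminosities considered in [10] differ from ours by terms such as $\partial_u(\ddot\phi_0\phi_1)$ and $\partial_u(\dot\phi_0\dot\phi_1)$. These are also $\tilde O(u^{-2})$, so (2) does not depend on that choice.

For $a=b=M=1$ and $j=0$, equation (17) gives $\dot\phi_0\simeq(1+2/u)/4\pi$. This is $0.084$ at $u=40$ and $0.082$ at $u=80$. The excess of the slope $0.083$ in [8] over the stationary value thus has the sign and size of the tail. We have not estimated the constant in the error term at such moderate times.

## V. Discussion

On a fixed background, the attractor proposal of [8] is correct, and evolution removes all auxiliary scalar hair that could record the initial state. The constant $\beta$ is the only trace of the initial data that does not decay, and the stress tensor does not depend on it. Some condition at infinity is necessary, since the stationary solutions with ingoing flux found in [6] never relax. They grow linearly with $r$ along outgoing rays and are excluded by (10).

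The tail has a simple origin. The stationary field (15) contains the term $-2M\alpha\log r$, whereas a regular solution is finite on $\mathscr I^+$ at every finite time. The logarithm in (16) reconciles the two, and its coefficient is fixed by doing so. The energy radiated between a fixed initial time and $u$ is accordingly $L(u+4M\log u)+O(1)$.

The results extend to the two-scalar action of [7,10], which permits a positive luminosity for ordinary matter with $b<0$. The second scalar obeys (4) with $k$ replaced by its coupling $f$. Its stress tensor consists of the first line of (5) with $b=1$, together with a curvature term that does not contribute at infinity. Equation (2) and the vanishing of the angular momentum flux therefore hold with
$$L=128\pi\,(bk^2+f^2)\,\kappa^2 .$$
For $j=0$, evolution selects the slopes $k/M$ and $f/M$. These generically differ from the slopes obtained in [7] by imposing a falloff condition on the angular stress, although the luminosity is the same.

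Rotation exposes a limitation of both actions. Quantum fields carry angular momentum away from a Kerr black hole, and they continue to radiate in superradiant modes as $\kappa\to0$ [19]. The models do neither, for any choice of couplings. If one assumes adiabatic evolution, which we have not justified, then for $L>0$ the mass decreases at fixed $J$. Since $\kappa^2$ vanishes linearly in $M-\sqrt{|J|}$, a rotating black hole would approach extremality exponentially in time and would never evaporate completely.

Two questions remain open:

- **Time-dependent backgrounds.** Our proof requires the exterior to be exactly Kerr at late times. Does the theorem persist for a metric that only approaches Kerr, and for how long does it describe the back-reacted solutions of [9,10]?
- **Conformally invariant corrections.** Can further terms in the effective action, such as those of [20], supply the missing torque? They would also have to remove the $1/u$ tail to match the faster relaxation reported for a quantized scalar field [21].

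## References

[1] S. W. Hawking, "Particle creation by black holes," Commun. Math. Phys. **43** (1975) 199.

[2] C. G. Callan, S. B. Giddings, J. A. Harvey and A. Strominger, "Evanescent black holes," Phys. Rev. D **45** (1992) R1005.

[3] R. J. Riegert, "A non-local action for the trace anomaly," Phys. Lett. B **134** (1984) 56.

[4] R. Balbinot, A. Fabbri and I. L. Shapiro, "Anomaly induced effective actions and Hawking radiation," Phys. Rev. Lett. **83** (1999) 1494.

[5] E. Mottola and R. Vaulin, "Macroscopic effects of the quantum trace anomaly," Phys. Rev. D **74** (2006) 064004.

[6] D. A. Lowe and L. Thorlacius, "Effective field theory description of Hawking radiation," JHEP **11** (2025) 057, arXiv:2505.07722.

[7] B.-N. Liu, D. A. Lowe and L. Thorlacius, "Generalized effective field theory for four-dimensional black hole evaporation," arXiv:2511.05374.

[8] D. A. Lowe and L. Thorlacius, "Dynamical black hole emission," arXiv:2512.16480.

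[9] D. A. Lowe and L. Thorlacius, "Breakdown of semiclassical gravity in four-dimensional black hole evaporation," arXiv:2605.00780.

[10] D. A. Lowe and L. Thorlacius, "Back-reaction and the endpoint of black hole evaporation in four dimensions," arXiv:2612.39598.

[11] P. Hintz, "A sharp version of Price's law for wave decay on asymptotically flat spacetimes," Commun. Math. Phys. **389** (2022) 491, arXiv:2004.01664.

[12] A. Vasy, "Resolvent near zero energy on Riemannian scattering (asymptotically conic) spaces, a Lagrangian approach," Commun. Partial Differ. Equ. **46** (2021) 823.

[13] K. Prabhu and L. C. Stein, "Black hole scalar charge from a topological horizon integral in Einstein-dilaton-Gauss-Bonnet gravity," Phys. Rev. D **98** (2018) 021503, arXiv:1805.02668.

[14] R. Benkel, T. P. Sotiriou and H. Witek, "Dynamical scalar hair formation around a Schwarzschild black hole," Phys. Rev. D **94** (2016) 121503; A. Hegade K. R. et al., "How do spherical black holes grow monopole hair?," arXiv:2201.05178.

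[15] R. Gómez, J. Winicour and B. G. Schmidt, "Newman-Penrose constants and the tails of self-gravitating waves," Phys. Rev. D **49** (1994) 2828.

[16] Y. Angelopoulos, S. Aretakis and D. Gajic, "Late-time asymptotics for the wave equation on spherically symmetric, stationary spacetimes," Adv. Math. **323** (2018) 529; "Late-time tails and mode coupling of linear waves on Kerr spacetimes," Adv. Math. **417** (2023) 108939.

[17] E. Mottola, "Scalar gravitational waves in the effective theory of gravity," JHEP **07** (2017) 043, arXiv:1606.09220.

[18] C. Bär, N. Ginoux and F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization*, EMS (2007).

[19] D. N. Page, "Particle emission rates from a black hole. II. Massless particles from a rotating hole," Phys. Rev. D **14** (1976) 3260.

[20] B.-N. Liu and D. A. Lowe, "Conformally invariant corrections to the anomaly-induced effective action and black hole evaporation in four dimensions," arXiv:2606.13539.

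[21] M. Wilson, "Power-law approach of the stress-energy tensor to the Unruh state after gravitational collapse," arXiv:2604.26840.
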